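\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\opt}{\operatorname{Opt}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\eps}{\varepsilon}

\title{Online Bin Covering with $\log\log n+O(1)$ Bits of Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online bin covering, $n$ items with sizes in $(0,1]$ arrive one at a time, and as many bins as possible should receive a total size of at least $1$. Without advice, the best competitive ratio is $1/2$. Boyar, Favrholdt, Kamali, and Larsen obtained $8/15$ with $O(\log\log n)$ bits of advice. Brodnik, Nilsson, and Vujovi\'c obtained $2/3$ with advice that also grows with the bit length of the sizes.

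We show that $\log\log n+O(1)$ bits suffice for every competitive ratio below $(3-\sqrt2)/2\approx0.7929$, for arbitrary real sizes. Neither the amount of advice nor the ratio can be improved. Every ratio above $1/2$ requires $\log\log n-O(1)$ bits, and every ratio above $(3-\sqrt2)/2$ requires $\Omega(n)$ bits.
\end{abstract}

\section{Introduction}

An instance of bin covering~\cite{AJKL} is a sequence of $n$ items with sizes in $(0,1]$, which must be distributed among bins. A bin is \emph{covered} if the sizes of its items add up to at least $1$, and the objective is to maximize the number of covered bins. An online algorithm assigns each item permanently before it sees the next one.

\subsection{Offline and online algorithms}

The offline problem is NP-hard and has asymptotic approximation schemes~\cite{CJK,JS}. Online, Dual-Next-Fit is $1/2$-competitive~\cite{AJKL}, and no algorithm does better~\cite{CT}.

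\subsection{Online algorithms with advice}

In the tape model~\cite{BKKKM}, an oracle that knows the input writes an infinite bit string, which the algorithm reads from left to right. An algorithm $\mathbb A$ is \emph{$c$-competitive with $s(n)$ bits of advice} if there is a constant $b$ such that, on every input $\sigma$ of length at most $n$, some tape makes it read at most $s(n)$ bits and cover $\mathbb A(\sigma)\ge c\cdot\opt(\sigma)-b$ bins. For the \emph{asymptotic} ratio, $b$ may be $o(\opt(\sigma))$. Logarithms are to base $2$, and $x^+=\max\{x,0\}$.

Boyar, Favrholdt, Kamali, and Larsen~\cite{BFKL} began the study of bin covering in this model. They obtained asymptotic ratio $8/15$ with $O(\log\log n)$ bits. They also showed that $o(\log\log n)$ bits cannot beat $1/2$ and that $o(n)$ bits cannot beat $15/16$. Brodnik, Nilsson, and Vujovi\'c~\cite{BNV} obtained $2/3$ with $O(\ell+\log n)$ bits, where $\ell$ is the bit length of an item size, and observed that $O(\ell+\log\log n)$ bits suffice asymptotically. For sizes from a fixed finite set, Berg and Kamali~\cite{BK} obtain ratios close to $1$ from the frequencies of the sizes.

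\subsection{Contributions}

Boyar et al.\ ask how far $8/15$ can be raised with $O(\log\log n)$ bits, and whether $O(\log n)$ bits do better. We answer both questions. Let
\[
\rho=\frac{3-\sqrt2}{2}=0.79289\ldots
\]
Our main result, Theorem~\ref{thm:main}, is that every ratio $c<\rho$ is achieved with $\log\log n+O(1)$ bits. The constant depends only on $c$, and nothing depends on the precision of the sizes.

Two impossibility results match this. Every $c>1/2$ needs $\log\log n-O(1)$ bits (Theorem~\ref{thm:few}), and every $c>\rho$ needs $\Omega(n)$ bits (Theorem~\ref{thm:linear}). Thus the advice complexity is determined up to an additive constant for all $c\in(1/2,\rho)$, and no sub-linear amount of further advice improves the ratio.

\subsection{Techniques}

With so little advice, the oracle can name neither an item size nor a position in the input. We spend $\log\log n$ bits on the order of magnitude of $\opt$ and a constant number on everything else. Sizes are described by comparisons with quantiles of the past. Time is described by an online coloring of the items.

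After linear grouping~\cite{FL,CJK}, the algorithm's uncertainty about almost every item that matters is a choice between just two size classes. The ways of handling this uncertainty form a linear program of constant size, and the advice encodes a solution. We bound its value by turning dual prices into item weights under which every bin of a near-optimal covering weighs at least $\rho$.

Our rule for delivering items to a group of bins is a variant of Dual-Worst-Fit, which was used for this problem in~\cite{BFKL}. The linear lower bound builds on the binary separation sequences of~\cite{BKLL} and on their refinements for bin packing~\cite{ADKRR,M}.

\section{Fewer than $\log\log n-O(1)$ bits are not helpful}

The following is a quantitative form of the argument in~\cite{BFKL}, whose sequences go back to~\cite{CT}.

\begin{theorem}\label{thm:few}
For fixed $\mu>0$, a $(1/2+\mu)$-competitive algorithm needs $\log\log n-O(1)$ bits of advice.
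\end{theorem}

\begin{proof}
Let $n$ be a large power of two. For each power of two $k\le\sqrt n$, let $\sigma_k$ consist of $n$ items of size $1/(4n)$, followed by $n/k$ items of size $1-k/(4n)$. Then $\opt(\sigma_k)=n/k$.

Fix the advice, and let $m_k$ be the number of bins that receive at least $k$ of the first $n$ items. The algorithm covers at most $n/(2k)+m_k/2$ bins on $\sigma_k$, so it meets its guarantee only if $km_k\ge\mu n$. Summing over powers of two gives $\sum_k km_k\le2n$. One advice string therefore serves at most $2/\mu$ values of $k$, and $2^{s(2n)}\ge(\mu/4)\log n$.
\end{proof}

\section{An algorithm with advice of size $\log\log n+O(1)$}

An item of size $1$ can be given its own bin, so we assume that all sizes are below $1$. Fix a power of two $\eps\le1/8$. Most of this section proves the following proposition, in which $O(\eps)$ hides an absolute constant.

\begin{proposition}\label{prop:plan}
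Let $N$ be a power of two that is sufficiently large in terms of $\eps$, and let $\opt(\sigma)\le N$. Given $N$ and a \emph{plan}, whose length depends only on $\eps$, an online algorithm covers $\rho\opt(\sigma)-O(\eps)N$ bins.
\end{proposition}

Table~\ref{tab:par} lists the parameters. The constants $\Lambda,K,B,L,M/h',Q$ are powers of two. They are chosen in this order, each sufficiently large in terms of $\eps$, $\eta$, and its predecessors. None of them depends on $N$ or $\sigma$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Notation & Meaning\\ \hline\hline
$M=4N/\eps^3$ & number of relevant items\\
$C=M/(\eps N)$ & bound on the number of items in a reference bin\\
$\delta,\ \kappa$ & $\delta=1/1000$ and $\kappa=\frac12(\delta/C)^C$\\
$\eta$ & precision, a power of two with $\eta\le\delta\kappa/(100C)$\\
$\Lambda,\ K$ & number of shifts and number of size classes\\
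$B,\ L$ & number of blocks and number of windows\\
$h=M/L,\ h'$ & number of relevant items per window, and batch size\\
$Q$ & number of colors\\ \hline
\end{tabular}
\caption{Parameters of the algorithm.}\label{tab:par}
\end{table}

\subsection{Collecting the very small items}

\begin{lemma}\label{lem:grain}
The input $\sigma$ can be transformed online into a sequence $\sigma'$ whose $M$ largest items can cover $(1-5\eps)\opt(\sigma)-1$ bins. Any online algorithm for $\sigma'$ can be simulated on $\sigma$ with a loss of at most one bin.
\end{lemma}

\begin{proof}
Let $M_0=N/\eps^2$, and let $u_t$ be the largest $u\ge0$ with $\sum_{i\le t}\min\{x_i,u\}\ge M_0u$, where $x_i$ is the $i$th size. The $u_t$ are non-decreasing. Put $U=u_n$. The total size is at most $2N+1$, so $U/\eps<1$.

Call $x_t$ \emph{sand} if $x_t\le u_t$. All other items pass unchanged to $\sigma'$. If sand arrives at time $t$ and no \emph{grain} is open, we open one and insert an item of size $u_t/\eps$ into $\sigma'$. Sand goes to the bin chosen for the open grain until it adds up to at least the size of that grain. Only the last grain can be left incomplete.

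If $U=0$, then $n<M_0$ and $\sigma'=\sigma$. Otherwise, give each item $x$ of $\sigma$ the \emph{mass} $\min\{x,U\}$. The total mass is $M_0U$, and the grains have total size at most $M_0U+U/\eps$. Hence $\sigma'$ has at most $3M_0/\eps\le M$ items of size at least $\eps U$. We use only these.

Take an optimal covering that uses all items, and dissolve its $\lceil5\eps\opt(\sigma)\rceil$ bins of largest mass. This frees mass at least $5\eps M_0U$. In each other bin, keep the items larger than $U$, and greedily replace the mass of the remaining items by \emph{fillers}. The fillers are the grains, the non-sand items of size at most $U$, and the larger items of dissolved bins, counted as $U$. There are three losses.
\begin{itemize}
\item The sand in a grain exceeds its size by at most $\eps$ times the size of the next grain, or by at most $U$ for the last grain. The total is at most $\eps M_0U+2U$.
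\item Fillers smaller than $\eps U$ are not used. They appear while $u_t<\eps U$, and the items of $\sigma$ below $\eps U$ from that period add up to less than $\eps M_0U$. Allowing for one open grain, we lose at most $\eps M_0U+U$.
\item Greedy filling wastes at most $U/\eps$ per bin, and so at most $\eps M_0U$ in total.
\end{itemize}
The freed mass pays for all three.
\end{proof}

From now on, the input is $\sigma'$. If it has fewer than $M$ items, we imagine items of size $0$ appended to it.

\subsection{Labeling the items}

Order the items by size, with the earlier of two equal items counted as larger. The $M$ largest are \emph{relevant}. Cut them by rank into $K$ \emph{classes} of $M/K$ items. The \emph{width} of a class is the difference between its largest and smallest size. Cut time into $L$ \emph{windows}, the $i$th of which ends when the $(ih)$th relevant item arrives. Group consecutive windows into $B$ equal \emph{blocks}.

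The algorithm knows none of this. It computes the following data for each item whose rank among the items seen so far is at most $M$, and discards the other items.
\begin{itemize}
\item The \emph{tier} is the rank on arrival, divided by $h$ and rounded up.
\item The items of each tier are cut, in order of arrival, into \emph{batches} of $h'$ items. When a batch starts, it gets one of $Q$ \emph{colors}, namely one that is least frequent among the $M$ largest items so far. Tier and color form the \emph{label} of an item.
\item For $i\le L$, the \emph{marker} $y_i$ is the $(ih)$th largest earlier size, or $0$ if there is none. The \emph{pattern} of an item $x$ lists the signs of all numbers $x-(\lambda_0+\lambda_1y_i+\lambda_2y_j)$. The coefficients range over the \emph{grid} of multiples of $\eta/6$ in $[-2,2]$.
\end{itemize}
Label and pattern form the \emph{signature}. The number of signatures depends only on $\eps$.

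\begin{lemma}\label{lem:label}
Each label is carried by at most $M/Q+h'$ relevant items. Apart from at most $L^2$ \emph{spoiled} labels, each label can be assigned a window such that
\begin{itemize}
\item[(a)] no item with this label arrives after that window, and
\item[(b)] in total, at most $(M/h'+L)M/Q$ relevant items arrive before the window of their label.
\end{itemize}
\end{lemma}

\begin{proof}
A relevant item stays among the $M$ largest from its arrival on. So at most $M/Q$ relevant items with a given label precede the last batch with that label. This proves the first claim.

Call a label spoiled if one of its batches meets two windows. This happens to at most $L$ batches per tier. To any other label, of tier $\ell$, assign window $\ell$ or the window of its last batch, whichever is later. Then (a) holds.

A relevant item of tier $\ell$ cannot arrive before window $\ell$. So a label contributes to (b) only if its last batch comes after window $\ell$, and then it contributes at most $M/Q$. After window $\ell$, every item of tier $\ell$ outranks some relevant item and is therefore relevant. Hence there are at most $M/h'+L$ such batches.
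\end{proof}

A relevant item is \emph{regular} if all of the following hold:
\begin{itemize}
\item Its label is not spoiled, and it arrives in the window of its label.
\item At least $3h$ items of its class arrive before its window.
\item At least $3h$ smaller items of its class arrive by the end of its block.
\end{itemize}
The last two conditions exclude at most $4hK+3hKB$ items. By Lemma~\ref{lem:label} and the choice of parameters, at most $\eps N$ relevant items are not regular.

\subsection{Views and a reference covering}

A \emph{view} is a maximal set of regular items with the same window, tier, and pattern. The number of views has a bound independent of $h'$ and $Q$.

A view meets at most two classes. Otherwise, $3h$ earlier items of a middle class would separate two of its items. Since only $h$ relevant items arrive in a window, these two items would have different tiers.

For a regular item $x$, let $\theta(x)$ be the smallest size in its class. Let $x^-$ be the smallest size of a regular item in the same class and block. Let $\Theta$ consist of all numbers $\lambda_0+\lambda_1y+\lambda_2y'$ in $[0,1]$, where the coefficients are in the grid and $y,y'$ are of the form $\theta(x)$ or $x^-$. The size of $\Theta$ has a bound independent of $L$.

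For a view $g$, let $\lo(g)$ be the largest element of $\Theta$ that exceeds no size in $g$. For $x\in g$, write $\lo(x)=\lo(g)$. The \emph{rounded size} of $x$ is $\max\{x^-,\lo(g)\}$. It lies between $\theta(x)$ and the true size.

An item is \emph{low} if its rounded size is $\lo(g)$, and \emph{high} otherwise. High items belong to the upper class of $g$, so they have a common rounded size $\hi(g)$. Let $p_g$ be the fraction of high items in $g$. For $z\in\{1/4,1/3,1/2\}$, the true sizes in $g$, their rounded sizes, and $\lo(g)$ are either all below $z$ or all at least $z$.

\emph{From now on, $x$ denotes both an item and its rounded size.}

For $z\in\{0,1/3,1/2,1\}$, a view is \emph{$z$-sharp} if the distances from $z$ of its true sizes differ by a factor of at most $1+10\eta$. By the definition of $\Theta$,
\begin{equation}\label{eq:sharp}
\lo(x)\ge x-10\eta|x-z|\qquad\text{if the view of $x$ is $z$-sharp, and $z=0$ or $z>x$.}
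\end{equation}

\begin{lemma}\label{lem:ref}
There are $\opt(\sigma)-O(\eps)N$ disjoint sets of regular items, called \emph{reference bins}, with the following properties. Each has items $x_1\ge\dots\ge x_k$ from distinct blocks, where $2\le k\le C$ and $x_1+\dots+x_{k-1}<1\le x_1+\dots+x_k$. Moreover, $\theta=\theta(x_k)$ is positive, and:
\begin{itemize}
\item[(P1)] If $a<k$ and $|x_a-z|\ge\eta\theta$, then the view of $x_a$ is $z$-sharp.
\item[(P2)] The view of $x_k$ is $0$-sharp, or $x_1+\dots+x_{k-1}\ge1-\eta^2\theta$.
\item[(P3)] If $a<b$ and $x_b$ arrives before $x_a$, then $\lo(x_a)\ge x_a-2\eta x_b$.
\item[(P4)] Let $k=2$ and $1-x_1\le\eta\theta$. If $x_1$ arrives first, then $\lo(x_2)\ge2(1-x_1)$. If $x_2$ arrives first, then $\lo(x_1)\ge1-x_2/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the covering from Lemma~\ref{lem:grain}, restricted to at most $N$ bins. Drop the bins with more than $C$ items, and those with an item in one of the $\Lambda$ highest classes. At most $2\eps N$ bins are lost. We will replace every item by one that is $i$ classes higher, for a common shift $i\in\{1,\dots,\Lambda\}$.

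Consider a bin with true sizes $v_1\ge v_2\ge\cdots$. The shift is \emph{bad} for a pair $a\le b$ if the new class of item $a$ has width greater than $\eta^2v_b$ and smallest size less than $v_a+Cv_b/\eta^2$. The widths of the skipped classes add up to at most the increase in size. So at most $C/\eta^4+1$ shifts are bad for a given pair. Choose a shift that is bad for some pair in at most $\eps N$ bins, and drop those bins.

Carry out the shift by independent uniformly random bijections between classes. Two given items land in the same block with probability at most $2K/B$. For some outcome, at most $2\eps N$ bins therefore have an irregular item or two items from one block. Drop these as well. In each remaining bin, sort the items by rounded size and keep the shortest prefix $x_1,\dots,x_k$ with sum at least $1$.

We have $\theta\ge v_k>0$ and $1-\sum_{a<k}v_a\le Cv_k$. Minimality of $k$ gives $\theta(x_a)<v_a+Cv_k$ for $a<k$. Since the shift is not bad for $(a,k)$, the class of $x_a$ has width at most $\eta^2\theta$. Since it is not bad for $(k,k)$, either the class of $x_k$ also has width at most $\eta^2\theta$, or $1-\sum_{a<k}x_a\le Cv_k\le\eta^2\theta$.

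Now we use the patterns. Suppose that $3h$ relevant items are consecutive in rank at the start of a window. Their ranks move by at most $h$ during the window, so some fixed marker stays within their range of sizes. Consequently, throughout the window of a regular item $x$:
\begin{itemize}
\item some marker stays within the range of the class of $x$;
\item for each regular item $x'$ from an earlier block, some marker stays in $[\theta(x'),x'^-]$.
\end{itemize}
An inequality in the pattern of $x$ holds for every item of its view, with the markers evaluated at that item's arrival.

If the class of $x$ has width at most $\eta|x-z|$, and $y$ is a marker in that class, then the true size of $x$ lies between the two numbers $z+(1\pm2\eta)(y-z)$. So its view is $z$-sharp. This gives (P1) and (P2).

For (P3), take markers $y$ in the class of $x_a$ and $y'\in[\theta(x_b),x_b^-]$. The true size of $x_a$ is at least $y-\eta y'$. Hence $\lo(x_a)\ge\theta(x_a)-\eta x_b^-\ge x_a-2\eta x_b$.

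For (P4), if $x_1$ is first, then the true size of $x_2$ is at least $\theta\ge2(1-y)$ for a marker $y\in[\theta(x_1),x_1^-]$. If $x_2$ is first, then the true size of $x_1$ is at least $1-y/2$ for a marker $y\in[\theta,x_2^-]$. The bounds on $\lo$ follow.
\end{proof}

\subsection{Outlining the algorithm}

A \emph{strategy} is an idealized way of filling one bin. It starts at level $0$ and makes at most $5C$ moves, from views with non-decreasing windows. It succeeds, and stops, if the level reaches $1$. There are two kinds of moves.
\begin{itemize}
\item A \emph{draw} from $g$ uses one item of $g$. It adds $\hi(g)$ with probability $p_g$, and $\lo(g)$ otherwise. Later moves may depend on the outcome.
\item A \emph{sift} of $g$, allowed if $p_g>0$, uses $1/p_g$ items of $g$ and adds $\hi(g)$.
\end{itemize}
Consider the linear program that gives each strategy a non-negative multiplicity, uses at most $|g|$ items of each view $g$ in expectation, and maximizes the expected number of successes. Let $V$ be its value.

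\begin{lemma}\label{lem:impl}
With a plan whose length depends only on $\eps$, an online algorithm covers $V-O(\eps)N$ bins.
\end{lemma}

\begin{proof}
\emph{The plan.} Let $\mathcal L$ be the set of sums of at most $5C$ elements of $\Theta$. Its size is bounded independently of $L$, so we may assume $2h|\mathcal L|\le\eps N$. A \emph{step} $\tau$ consists of a level below $1$, a view $g$, and a kind of move. The number $S$ of steps is bounded independently of $h'$ and $Q$, so we may assume $2h'S\le h$.

Let $n_\tau$ be the expected number of executions of $\tau$ in an optimal solution. Round $n_\tau$ down to a multiple $m_\tau$ of $h'$. For a draw, round $p_gn_\tau$ down to a multiple $m'_\tau$ of $h'$. For a sift, put $m'_\tau=m_\tau$.

Each bin carries a \emph{mark}, which is the name of a level. Initially there are $M$ bins marked $0$ and, for each level in $(0,1)$, a stock of $2h$ empty bins marked with that level. Go through the windows in order. Each step $\tau$ of a window takes its own \emph{group} of $m_\tau$ bins that carry its level at the start of the window, lowest bin numbers first. After the window, $m'_\tau$ of these marks are raised by $\hi(g)$ and the others by $\lo(g)$.

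There are always enough bins. In the optimal solution, the expected number of departures from a positive level through window $i$ is at most the expected number of arrivals through window $i$. Window $i$ itself accounts for at most $h$ arrivals, and rounding removes at most $2h'S\le h$. The stock supplies the difference. In the end, at least $V-h$ marks are $1$ or more.

The regular items with a given signature form a \emph{cell}. A cell lies in one view $g$ and has at most $M/Q+h'$ items. Assign each cell independently to at most one step of its view, choosing $\tau$ with probability equal to the fraction of $g$ that $\tau$ uses. In expectation, $\tau$ gets at least $m_\tau$ items and at least $m'_\tau$ high items. Each count has variance at most $h(M/Q+h')$. So for some assignment, the shortfalls in these counts add up to at most $2S\sqrt{h(M/Q+h')}\le\eps N$.

The plan lists the steps by window, with their input and output marks, the integers $m_\tau/h'$ and $m'_\tau/h'$, and the assigned signatures. It also says which marks have a stock. It contains names of levels but no sizes, so its length depends only on $\eps$.

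\emph{Placing an item.} The \emph{record} of a bin for $\tau$ is the largest true size it has received through $\tau$, initially $0$. When an item arrives, the algorithm recomputes all groups from the initial marks. In each group, the $m'_\tau$ bins with the largest records get the higher mark, with ties broken by bin number. If the signature of the item is assigned to $\tau$, the item goes to a bin of the group of $\tau$ with the smallest record. If there is no such bin, the item is discarded.

\emph{Analysis.} By Lemma~\ref{lem:label}(a), the records for a step do not change after its window. Therefore each group is final when its own window starts, and all regular items of its cells go to this final group.

For any $v$, each such item of size at least $v$ increases the number of bins in the group with record at least $v$, unless all of them have such a record already. No other item decreases that number. So, apart from the shortfalls, each bin receives at each step an item at least as large as the increase in its mark. Except for the stock and at most $\eps N$ other bins, every bin with final mark at least $1$ is covered.
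\end{proof}

\subsection{Prices and weights}

It remains to show that $V$ is at least $\rho$ times the number of reference bins. By duality, there are \emph{prices} $\gamma_g\ge0$ with $\sum_g\gamma_g|g|=V$ such that
\begin{equation}\label{eq:dual}
\text{the expected price of the items used by a strategy is at least its success probability.}
\end{equation}
We say that a list of at most $5C$ views, with repetitions allowed, \emph{covers} if their $\lo$-values add up to at least $1$. Their prices then add up to at least $1$. In particular, $\lo(g)\ge1/i$ implies $\gamma_g\ge1/i$ for $i\le4$.

We give each view a \emph{tax} $t_g\in[0,\gamma_g]$. With $\omega_g=(1-p_g)/p_g$, the \emph{weight} of $x\in g$ is
\[
W(x)=\gamma_g-t_g\ \text{ if $x$ is low},\qquad W(x)=\gamma_g+t_g\omega_g\ \text{ if $x$ is high}.
\]
Weights are non-negative, and the weight of a view is at most $\gamma_g|g|$. So it suffices to show that every reference bin has weight at least $\rho$. Note that $\rho<0.793$.

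A view is \emph{large} if $\lo(g)\ge1/2$, and \emph{small} otherwise. It is \emph{sharp} if it is large and $1$-sharp, or small and $0$-sharp. Otherwise it is \emph{wide}. A sharp small view with $\lo(g)\ge0.49$ is a \emph{half}, and a half is \emph{loose} if it is not $1/2$-sharp. A sharp large view $g$ is \emph{exempt} if $\lo(g)<0.6$, or if some view $g'$ with $\lo(g')\ge\kappa(1-\lo(g))$ has price at most $0.175$. Items inherit these names from their views.

Define
\[
J_g=\gamma_g-1+\min\bigl(\{1\}\cup\{\gamma_{g'}: g,g'\text{ cover, and the window of $g'$ is not before that of $g$}\}\bigr).
\]
Then $0\le J_g\le\gamma_g$, and $J_g\le2\gamma_g-1$ for large $g$. Also define
\begin{align*}
\varphi(\gamma)&=(1+\sqrt2)\bigl(\tfrac12+\tfrac{\sqrt2}4-\gamma\bigr)^+,\\
f(\gamma)&=\min\Bigl\{1,\ \max\bigl\{0.138+\gamma,\ \tfrac32-\sqrt2+\sqrt2\,\gamma,\ 1-\tfrac1{8\gamma}\bigr\}\Bigr\},\\
T(\gamma)&=\begin{cases}\min\{3.6(\gamma-0.2)^2,\,0.028\}&\text{if }0.2<\gamma<1/3,\\ 0.02&\text{if }1/3\le\gamma\le0.35,\\ 0&\text{otherwise.}\end{cases}
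\end{align*}
The tax of a view with price $\gamma$ is as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
View & Tax & Upper bound\\ \hline\hline
wide large & $\varphi(\gamma)J_g$ & $0.151$\\
wide small, $\gamma\le0.2$ & $(1-f(\gamma))\gamma$ & $1/8$\\
wide small, $\gamma>0.2$ & $(1-f(\gamma))J_g$ & $1/8$\\
sharp large, not exempt & $1.8(0.6-\gamma)^+(\gamma-0.2)$ & $0.054$\\
loose half & $\min\{0.036,\,2(0.4-\gamma)^+\}$ & $0.036$\\
sharp small, not a half & $T(\gamma)$ & $0.028$\\
all other views & $0$ & $0$\\ \hline
\end{tabular}
\end{center}
The following facts are read off from these formulas.
\begin{itemize}
\item[(W1)] A large item has weight at least $0.446$.
\item[(W2)] A sharp small view has $t\le0.32(\gamma-0.2)^+$ and $t\le\min\{0.036,2(0.4-\gamma)^+\}$. Its items have weight at least $0.68\gamma+0.32\min\{\gamma,0.2\}\ge\min\{\gamma,0.2\}$.
\item[(W3)] A sharp small view that is not loose has $t\le0.009+(\gamma-1/4)/2$ if $\gamma\ge1/4$, and $t\le0.02$ if $\gamma\ge1/3$.
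\end{itemize}

Put $e(c)=\min\{cf(c),0.2\}$. This function is non-decreasing. It satisfies $c-1/8\le e(c)\le c/2$ for $c\le1/4$, and $e(c)\ge c-2/15$ for $c\le1/3$. Let
\[
\Delta(\mu)=\min\Bigl\{\tfrac14\bigl((\mu-0.138)^+\bigr)^2,\ \tfrac1{5.6}\bigl((\mu-0.085)^+\bigr)^2\Bigr\}.
\]
Completing the square in the first two branches of $f$ gives
\begin{equation}\label{eq:rate}
e(c)+\mu(R-c)^+\ge\mu R-\Delta(\mu)\qquad(c\ge0,\ R\le1/3,\ 0\le\mu\le0.6).
\end{equation}

\begin{lemma}\label{lem:supply}
If $x$ is wide and small, then one move adds $x$ to a bin, with certainty, at a price $c$ such that $W(x)\ge e(c)$.
\end{lemma}

\begin{proof}
If $x$ is low, draw. Then $c=\gamma$ and $W(x)\ge cf(c)$.

If $x$ is high, sift, so that $c=\gamma(1+\omega)$. For $\gamma>0.2$ we have $W(x)>0.2$. For $\gamma\le0.2$ we have $f(\gamma)\le3/8$, and $W(x)=\gamma+(1-f(\gamma))(c-\gamma)\ge5c/8\ge e(c)$.
\end{proof}

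\subsection{The weight of a reference bin}

Fix a reference bin $x_1\ge\dots\ge x_k$. We write $\gamma_a,t_a,p_a,\omega_a$ for the quantities of the view of $x_a$. If $x_2$ is large, the weight exceeds $\rho$ by (W1). So assume that $x_2$ is small.

\subsubsection{Two items, one of them close to $1$}

This is the case that determines the constant $\rho$.

\begin{lemma}\label{lem:pair}
If $k=2$ and $1-x_1\le\eta\theta$, then the bin has weight at least $\rho$.
\end{lemma}

\begin{proof}
Let $X=\gamma_1-1/2$, $Y=\gamma_2$, and $R=1-\gamma_1-\gamma_2$. Let $x$ be the item that arrives first, $g$ its view, and $g'$ the other view.

If $g$ is sharp, then $g,g'$ cover by (P4) and~\eqref{eq:sharp}. The two taxes add up to at most $0.187$, and we are done. So let $g$ be wide.

By (P4), $\lo(g')\ge1-x$. If $x$ is low, this gives $J_g\le-R$. If $x$ is high, use the following strategy. Draw from $g$. If the outcome is high, draw from $g'$. Otherwise use the view that attains the minimum in $J_g$, or give up if the minimum is $1$. Then~\eqref{eq:dual} gives $R\le\omega_gJ_g$. Hence
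\begin{equation}\label{eq:first}
W(x)\ge\gamma_g+\beta R\qquad\text{if $t_g=\beta J_g$, or if $x$ is high and $t_g\ge\beta J_g$}\quad(\beta\ge0).
\end{equation}
Put $m=(2-\sqrt2)/4$, $u=X-m$, $v=Y-m$, and $\bar t(X)=2(1+\sqrt2)X(\sqrt2/4-X)$. A wide large view has tax at most $\bar t(X)^+$.

\emph{Case 1: $x_1$ is first.} By~\eqref{eq:first}, the weight is at least $1-(1-\varphi(\gamma_1))R-t_2$. This suffices if $R\le0$. If $R>0$, then $Y<1/2$, and $t_2\le Y(\sqrt2-\frac12-\sqrt2Y)$ whether $x_2$ is wide or sharp. Also $1-\varphi(\gamma_1)\le m+(1+\sqrt2)X$. The claim follows from the identity
\[
1-\bigl(m+(1+\sqrt2)X\bigr)R-Y\bigl(\sqrt2-\tfrac12-\sqrt2Y\bigr)=\rho+(1+\sqrt2)(u^2+uv)+\sqrt2v^2,
\]
since the quadratic form is positive definite.

\emph{Case 2: $x_2$ is first.} If $x_2$ is low and $Y\le0.2$, then $R\le0$ and $X\ge0.3$. So $t_1\le0.078$, and the weight is at least $1-0.078-1/8>\rho$.

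Otherwise,~\eqref{eq:first} gives weight at least $1-f(Y)R-t_1$, and we may assume $R>0$. We have $f(Y)(1/2-Y)\le1/8$, which settles the case $t_1\le0.054$. It remains to show $f(Y)R+\bar t(X)\le1-\rho$ for $0\le X\le\sqrt2/4$. We take the three branches of $f$ in turn.
\begin{itemize}
\item We have $(0.138+Y)R\le(0.638-X)^2/4$. Subtracting this bound and $\bar t(X)$ from $1-\rho$ leaves at least $0.1053-1.3882X+4.578X^2$, which has negative discriminant.
\item We have the identity
\[
1-\rho-\bigl(\tfrac32-\sqrt2+\sqrt2Y\bigr)R-\bar t(X)=2(1+\sqrt2)u^2+\sqrt2(uv+v^2)\ge0.
\]
\item We have $(1-\frac1{8Y})R+\bar t(X)\le G(X)$, where $G(X)=\frac58-X-\sqrt{1/4-X/2}+\bar t(X)$. On the given range $G''\le-6$. Since $G(0.14)<0.2051$ and $|G'(0.14)|<0.06$, we get $G<0.2055<1-\rho$.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Heads and tails}

For all remaining bins, put $r_a=1-x_1-\dots-x_a$. Let $j\ge2$ be the first index with $r_j\le\delta x_j$, and put $r=r_j$. The items $x_1,\dots,x_j$ form the \emph{head}, and $\Gamma$ denotes their total price.

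All head items are sharp. For $a<k$ this is (P1), since $1-x_1>\eta\theta$. If $x_k$ is wide, then $r_{k-1}\le\eta^2\theta$ by (P2). This means either $j<k$, or that Lemma~\ref{lem:pair} applies.

If $j<k$ and $x_{j+1}$ is wide, then $j+1=k$ and $r\le\eta^2\theta$. We call $x_k$ a \emph{wide tail}. Lemma~\ref{lem:supply} adds it at a price $c$, and it has weight at least $e(c)$.

Otherwise, the sharp items among $x_{j+1},\dots,x_k$ form a \emph{sharp tail}, which is empty if $j=k$. Let $\pi$ be their total price. A \emph{copy} of a sharp tail consists of one draw from the view of each of its items. By (W2), a sharp tail has weight at least $\min\{\pi,0.2\}$.

In both cases let $P$ be the size of the tail. By (P2), $P\ge(1-\eta^2)r$. By~\eqref{eq:sharp}, a copy of a sharp tail adds at least $(1-10\eta)P$.

A head item is \emph{critical} if it is high and arrives before every tail item. By (P3),
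\begin{equation}\label{eq:noncrit}
\lo(x)\ge x-2\eta P\qquad\text{for each head item $x$ that is not critical.}
\end{equation}
The next three lemmas treat all possible heads.

\subsubsection{Long heads}

\begin{lemma}\label{lem:long}
If $j\ge4$, or if $j=3$ and $x_1\ge1/3$, then the head has weight at least $0.793$.
\end{lemma}

\begin{proof}
We have $x_2\ge(1-x_1)/C$ and $x_{a+1}>\delta x_a/C$ for $2\le a<j$. So $x_j\ge2\kappa(1-x_1)$. By~\eqref{eq:sharp}, the differences $x_a-\lo(x_a)$ in the head add up to at most $10C\eta(1-x_1)\le\delta x_j$. Hence the head views cover if any one of them is repeated:
\[
\Gamma+\gamma_a\ge1\qquad(a\le j).
\]
By (P1), a loose head item exceeds $1/2-\eta$. Since $j>2$, only $x_1$ can be loose. If it is, then $2\gamma_1+\gamma_a\ge1$ for all $a\le j$. Let $\mu=\min\{\gamma_2,\dots,\gamma_j\}$.

\emph{Case 1: $x_1$ is large.} We have $\lo(x_a)\ge\kappa(1-\lo(x_1))$ for $a\le j$. If $x_1$ is not exempt, then $\mu>0.175$, and the weight is at least $0.446+0.35$.

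If $x_1$ is exempt and $\mu\ge0.15$, the weight is at least $0.5+0.3$. If it is exempt and $\mu<0.15$, then $\Gamma>0.85$. Either at most one head item has a positive tax, and the weight is at least $0.85-0.036$, or two do, and the weight is at least $0.5+0.4$.

\emph{Case 2: $x_1$ is small and $j\ge4$.} Here let $\mu$ be the least price in the entire head. If $\mu\ge0.2$, use (W2). Otherwise a loose $x_1$ has $\gamma_1>0.4$, so all taxes are at most $0.028$. Let $i$ be the number of head items with price above $0.2$.
\begin{itemize}
\item If $i=0$, the weight is at least $1-\mu>0.8$.
\item If $i=1$, it is at least $0.972-\mu$, and by (W2) also at least $0.68(1-\mu)+0.32(0.2+3\mu)$. The first bound suffices for $\mu\le0.179$, and the second for $\mu\ge0.179$.
\item If $i\ge2$, it is at least $0.68(1-\mu)+0.32(0.4+2\mu)\ge0.8$.
\end{itemize}

\emph{Case 3: $j=3$ and $1/3\le x_1<1/2$.} First suppose that $x_1$ is not loose. If $x_3\ge1/4$, then (W3) gives weight at least $0.3133+2\cdot0.241$. If $x_2\ge1/3$ and $\gamma_3\ge0.2$, the weight is at least $2\cdot0.3133+0.2$. If $x_2\ge1/3$ and $\gamma_3<0.2$, then $\gamma_3\ge(1-\gamma_1-\gamma_2)/2$ gives weight at least $5/6-0.04>0.793$.

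Otherwise, either $x_1$ is loose, or $x_2<1/3$ and $x_3<1/4$. In the latter situation $x_1>0.41$ and $2x_1+x_3>1.07$. So $2\gamma_1+\mu\ge1$ in both situations.

If $\mu\le0.2$, then $\gamma_1\ge0.4$ and $t_1=0$. With $\gamma'=\max\{\gamma_2,\gamma_3\}$, the weight is at least
\[
\gamma_1+\mu+0.68\gamma'+0.32\mu=0.68(\Gamma+\mu)+0.32\gamma_1-0.04\mu\ge0.8.
\]
If $\mu=0.2+w$ with $w>0$, then $\gamma_1\ge0.4-w/2$. By (W2), the weight is at least $0.8+0.86w-\min\{0.036,w\}>0.794$.
\end{proof}

\subsubsection{A large and a small item in the head}

\begin{lemma}\label{lem:ab}
If $j=2$ and $x_1$ is large, then the bin has weight at least $0.793$.
\end{lemma}

\begin{proof}
Since $x_2\ge(1-x_1)/(1+\delta)$, the view of $x_1$ and two copies of the view of $x_2$ cover. So $\gamma_1+2\gamma_2\ge1$, and $R=1-\Gamma$ is at most $1/4$.

The \emph{supply} is the tail if it is wide, and two copies of the tail if it is sharp. It adds at least $r+4\eta P$. Let $c$ be the minimum of its price and $1/4$. The tail has weight at least $e(c)$. Each inequality derived below bounds $R-c$ by a non-negative number, so capping $c$ at $1/4$ does not affect it.

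We first remove the easy cases.
\begin{itemize}
\item If $\lo(x_1)<0.6$, then $t_1=0$ and $x_2>1/3$. The weight is at least $1/2+1/3-0.036$.
\item If $\lo(x_1)\ge0.6$ and $x_2$ is a half, the two views cover. The weight is at least $1-0.09$. From now on, $t_2=T(\gamma_2)$.
\item If $\gamma_2>0.35$, the weight is at least $0.446+0.35$.
\item If $\gamma_1\ge0.6$, it is at least $\gamma_1+\min\{\gamma_2,0.2\}\ge0.8$.
\item If $R\le c$, it is at least $\Gamma-0.054-0.028+R-1/8=0.793$. By~\eqref{eq:noncrit}, this includes the case where neither head item is critical.
\item Suppose that $x_1$ is exempt because of a view of price at most $0.175$. If $r\le\kappa(1-x_1)/2$, that view and the two head views cover, and the weight is at least $0.825-0.028$. Otherwise the tail is sharp and $r>20\eta(1-x_1)/0.1$. By~\eqref{eq:sharp}, the head views and the supply then cover, so $R\le c$.
\end{itemize}

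Write $\gamma_1=0.6-u$, $\gamma_2=0.2+w$, and $d=u-w$. Then $0<u\le0.1$, $d\le u/2\le w$, $R=0.2+d$, and $t_1=1.8u(0.4-u)$. Put
\[
J_1=\gamma_1-R=0.4-u-d,\qquad J_2=\gamma_2-R=w-d.
\]
For a head item that is not critical, redefine $p_a=1$ and $\omega_a=0$, and regard each draw from its view as a success. For a critical item, a success is a high outcome.

Consider the strategy that draws from both head views in order of arrival, and adds the supply if both draws succeed. Critical items precede the tail, so this is permitted. The first failure is repaired as follows.
\begin{itemize}
\item A failure of $x_2$ is repaired by completing the bin to one draw for $x_1$ and two for $x_2$.
\item A failure of $x_1$ is repaired by a second draw for $x_1$. The exception is when $x_2$ is critical and still to come. Then we make two draws for $x_2$ instead.
\end{itemize}
The strategy always succeeds. Since $\gamma_2\le\gamma_1$, its expected price is at most $\Gamma+(1-p_2)\gamma_2+p_2(1-p_1)\gamma_1$ plus $p_1p_2$ times the price of the supply. Thus~\eqref{eq:dual} gives
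\begin{equation}\label{eq:ab}
R-c\le\omega_1J_1+\omega_2(1+\omega_1)J_2 .
\end{equation}
Since $\Gamma=0.8-d$, it suffices to show that $t_1\omega_1+t_2\omega_2+e(c)$ is at least $d-0.007$ plus the tax of any non-critical head item.

\emph{Case 1: only $x_1$ is critical.} Since $t_2\le0.028$, we may assume $d\ge-0.021$. Put $\mu=t_1/J_1$, so that $t_1\omega_1\ge\mu(R-c)^+$. By~\eqref{eq:rate} and $t_2\le3.6w^2$, it suffices that
\[
F(d)=\mu(0.2+d)-\tfrac14\bigl((\mu-0.138)^+\bigr)^2-d+0.007-3.6(u-d)^2\ge0 .
\]
For fixed $u$, the function $F$ is concave on $[-0.021,u/2]$. Indeed, $\mu$ is convex in $d$, and the first term has second derivative $2t_1(0.6-u)/J_1^3<7.2$. So we check the two endpoints.

At $d=-0.021$, we have $1.68u\le\mu\le1.8u$. Hence $F\ge0.3u+0.0275-3.6(u+0.021)^2$, which is positive on $[0,0.1]$.

At $d=u/2$, we have $\mu\le2.16u$. Bounding the second term of $F$ by $(1.08u-0.069)^2$ gives
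\[
(0.4-1.5u)F\ge0.0008956+0.0002575u-0.30012u^2+2.1996u^3 .
\]
This is positive, since the last two terms add up to at least $-0.00083$ for $u\ge0$.

\emph{Case 2: only $x_2$ is critical.} By~\eqref{eq:rate} and~\eqref{eq:ab}, it suffices to find $\mu\in[0,0.6]$ with $\mu J_2\le t_2$ and
\[
H=\mu(0.2+d)-\Delta(\mu)-d+0.007-t_1\ge0 .
\]
\begin{itemize}
\item Let $w\le0.088$ and $d\ge0$, so that $t_2=3.6w^2$. Take $\mu=2.7u+5.4d$. Then $\mu J_2=3.6(3wJ_2-2.25J_2^2)\le t_2$. Using $\Delta(\mu)\le(\mu-0.085)^2/5.6$,
\[
H\ge0.0057-0.0981u+0.498u^2+(0.243-2.51u)d\ge0.0008-0.008d>0 .
\]
\item Let $w\le0.088$ and $d<0$. Take $\mu=3.6u$. Then $\mu J_2=3.6(w^2-d^2)\le t_2$. Also $H=0.007+1.8u^2-\Delta(3.6u)-d(1-3.6u)>0$, because $\Delta(3.6u)\le(2.22u)^2/4$.
\item Let $w>0.088$, so that $d\le0.1-w<0.012$. If $d<-0.054$, there is nothing to prove. Otherwise take $\mu=5(d+0.054)$. Then $\mu J_2\le10(0.154-w)(w-0.05)$. This is at most $0.0271$, and at most $0.02$ when $w\ge2/15$, so $\mu J_2\le t_2$. Finally, $H\ge0.0026-0.06d-1.25d^2>0$.
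\end{itemize}

\emph{Case 3: both are critical.} We may assume $d>0.007$. Since $t_1\ge0.54u\ge d$, we may also assume $\omega_1<1$. Take $\mu=3.6d$. Then $t_1\ge1.8uJ_1\ge\mu J_1$.

We also have $t_2\ge2\mu J_2$. If $t_2=3.6w^2$, this follows from $w^2\ge4d(w-d)$. Otherwise $t_2=0.028$, $d<0.012$, and $w<0.093$.

By~\eqref{eq:ab}, $t_1\omega_1+t_2\omega_2\ge\mu(R-c)^+$. Now~\eqref{eq:rate} finishes the proof, since
\[
\mu R-\Delta(\mu)-d+0.007\ge3.6d^2-0.28d+0.0065>0 .\qedhere
\]
\end{proof}

\subsubsection{Two halves or three thirds in the head}

\begin{lemma}\label{lem:equal}
If $j\in\{2,3\}$ and $x_1<1/j$, then the bin has weight at least $0.793$.
\end{lemma}

\begin{proof}
All head items lie in $(1/j-\delta,1/j)$, and the tail is not empty. Each head view has price at least $1/(j+1)$. We first prove a bound for a single head item.

\emph{Claim.} Let $x$ be a head item. Suppose that the tail is wide and is added at price $c$. Alternatively, suppose that the tail is sharp, $c=\pi$, and the view of $x$ is not $1/j$-sharp. Then $jW(x)+e(c)\ge0.793$.

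Let $\gamma,t,p,\omega$ refer to the view of $x$. Put $R=1-j\gamma$ and $\xi=\gamma-1/(j+1)$. In both situations $1/j-x\le\eta P$, by $r\le\eta^2\theta$ or by (P1).

Suppose first that $x$ is not critical, or that its view is $1/j$-sharp. By~\eqref{eq:noncrit} or~\eqref{eq:sharp}, $j$ draws from its view and the tail cover a bin. So $c\ge R$. For $j=2$, we get at least $1-0.072-2/15>0.793$. For $j=3$, (W3) and~\eqref{eq:rate} with $\mu=1/2$ give at least $0.723+1.5\xi+R/2-0.031=0.817$.

Now let $x$ be critical, with a view that is not $1/j$-sharp. Draw $j$ times from this view. Add the tail if all outcomes are high, and otherwise draw once more. This always succeeds, so~\eqref{eq:dual} gives
\[
R-c\le\bigl((1+\omega)^j-1\bigr)(j+1)\xi .
\]
We need $jt\omega+e(c)\ge\nu$, where $\nu=0.793-j\gamma$. We may assume $\nu>0$. By~\eqref{eq:rate}, it suffices to find $\mu$ with $jt\omega\ge\mu(R-c)$ and $\mu R-\Delta(\mu)\ge\nu$.

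For $j=2$, the view is loose and $\xi<0.0632$. We may assume $2t\omega<\nu$. Take $\mu=0.47-7\xi$. The first requirement follows from $3\xi\mu(4t+\nu)\le4t^2$, which we verify in two cases.
\begin{itemize}
\item If $t=0.036$, apply the AM--GM inequality to $9.5\xi$, $\mu$, and $1.25(0.2704-2\xi)$, whose sum is $0.808$. The left side is below $0.005<4t^2$.
\item If $t<0.036$, then $t=\nu+0.007$ and $\mu=3.5t+1/300\le4t$. The left side is at most $60\xi t^2<4t^2$.
\end{itemize}
The second requirement holds since $\mu R-\Delta(\mu)-\nu\ge0.0027-0.1114\xi+1.75\xi^2>0$.

For $j=3$, we have $t\ge0.009$, $\nu\le0.043$, $\xi=(0.043-\nu)/3$, and $R=0.207+\nu$. We may assume $0.027\omega<\nu$. Then $\omega<1.6$ and $(1+\omega)^3-1\le\omega(3+171\nu)$. Take $\mu=5\nu$. The first requirement follows from
\[
\tfrac{20}3\,\nu(0.043-\nu)(3+171\nu)\le\tfrac{20}3\Bigl(3\cdot\tfrac{0.043^2}{4}+171\cdot\tfrac{4\cdot0.043^3}{27}\Bigr)<0.027 .
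\]
The second follows from $\Delta(5\nu)\le\nu^2$. This proves the claim.

For a wide tail, average the claim over the head. Now let the tail be sharp. If $\pi>0.2$, the weight is at least $2(1/3-0.036)+0.2$ for $j=2$, and at least $0.723+0.2$ for $j=3$. So assume $\pi\le0.2$. Then the tail has weight at least $\pi$.

If all head views are $1/j$-sharp, they cover together with two copies of the tail. The weight is then at least $1/2+\sum_{a\le j}(\gamma_a/2-t_a)$. This is at least $5/6$ for $j=2$, and at least $0.848$ for $j=3$.

Otherwise, at least one head view is not $1/j$-sharp. Each item $x$ with such a view has $jW(x)+\pi/2\ge0.793$ by the claim. For any other head item $x$, we have $1/j-x\le r$. So $j$ draws from its view and $j+1$ copies of the tail cover, and $j\gamma+(j+1)\pi\ge1$. This gives
\[
2W(x)+\tfrac32\pi\ge\tfrac56\quad(j=2),\qquad
3W(x)+\tfrac54\pi\ge0.723+1.5\xi+\tfrac5{16}\bigl(\tfrac14-3\xi\bigr)>0.8\quad(j=3).
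\]
Average these $j$ inequalities. The coefficients of $\pi$ average to at most $1$, so the lemma follows.
\end{proof}

\subsection{Wrapping it up}

Lemmas~\ref{lem:pair}--\ref{lem:equal} show that every reference bin has weight at least $\rho$. Hence $V\ge\rho\opt(\sigma)-O(\eps)N$ by Lemma~\ref{lem:ref}. Together with Lemmas~\ref{lem:grain} and~\ref{lem:impl}, this proves Proposition~\ref{prop:plan}. It remains to communicate $N$ to an algorithm that does not know $n$.

\begin{theorem}\label{thm:main}
For every $c<(3-\sqrt2)/2$, there is a $c$-competitive algorithm for online bin covering with $\log\log n+O(1)$ bits of advice. For every unbounded non-decreasing function $a$, the asymptotic ratio $(3-\sqrt2)/2$ is achieved with $\log\log n+a(n)+O(1)$ bits.
\end{theorem}

\begin{proof}
Let $j=\lceil\log\opt(\sigma)\rceil$ and $N=2^j$. Inputs with bounded $\opt(\sigma)$ are absorbed in the additive constant.

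The tape holds a plan, then the binary digits of $j$ starting with the least significant, and then zeros. The algorithm reads the digit of weight $2^i$ just before item number $\lceil2^{2^{i-1}}\rceil$. It therefore reads at most $\log\log n+2$ digits.

The digits read so far give a guess for $N$. Whenever the guess changes, the algorithm abandons its bins and restarts the algorithm of Proposition~\ref{prop:plan}. If a wrong guess leaves an action undefined, the item is discarded.

The last restart has the correct $N$ and is preceded by at most $\sqrt N$ items. Removing these items lowers the optimum by at most $\sqrt N$. The oracle chooses the plan for the remaining suffix. Since $N<2\opt(\sigma)$, the algorithm covers $(\rho-O(\eps))\opt(\sigma)-b_\eps$ bins, for a constant $b_\eps$. Taking $\eps$ small proves the first statement.

For the second statement, the oracle first writes $\log(1/\eps)$ in unary. It takes the smallest $\eps$ for which this prefix and the plan have length at most $a(\opt(\sigma))$ and $b_\eps\le\eps\opt(\sigma)$, or $\eps=1/8$ if there is none. Then $\eps\to0$ as $\opt(\sigma)\to\infty$.
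\end{proof}

\section{Impossibility result for advice of sub-linear size}

We interleave large and tiny items in one binary separation sequence~\cite{BKLL}. As in~\cite{M}, we bound the probability that a single advice string does well on a random input.

\begin{theorem}\label{thm:linear}
For fixed $\mu>0$, an algorithm with competitive ratio, or asymptotic ratio, at least $\rho+2\mu$ needs $\Omega(n)$ bits of advice.
\end{theorem}

\begin{proof}
Let $n$ be even, $p=2-\sqrt2$, and $q=1-p$. Start with the interval $(0,2^n)$. At time $t$, let $z_t$ be the midpoint of the current interval, and put $s_t=(2n)^{z_t-2^n}$. For odd $t$, present a \emph{large} item of size $1-s_t$. For even $t$, present a \emph{tiny} item of size $s_t$.

After the item is placed, declare it \emph{up} with probability $p$ and continue in the upper half of the interval. Otherwise declare it \emph{down} and continue in the lower half. The $z_t$ are distinct integers. So a bin is covered exactly when it holds two large items, or a large item and a tiny item with a greater $z$-value.

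A large up item is completed by any later tiny item, and a tiny down item is completed by any later large item. By Hoeffding's inequality, with probability $1-o(1)$ the numbers of items of the four kinds are within $n^{2/3}$ of their means in every prefix. We can then match large up items to later tiny up items, and tiny down items to later large down items, leaving $O(n^{2/3})$ items unmatched. Thus $\opt\ge n/2-O(n^{2/3})$.

Fix an advice string. Let $\alpha=(2+\sqrt2)/4$ and $\beta=\sqrt2/4$, and give each bin a value:
\begin{itemize}
\item $1$ if it is covered;
\item $\alpha$ if it is not covered and holds a large up item;
\item $\beta$ if it is not covered and holds a large down item, or holds a tiny down item and no large item;
\item $0$ otherwise.
\end{itemize}
Whether an item is up is independent of everything the algorithm has seen when placing it. A large item therefore raises the total value, in conditional expectation, by at most
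\[
\max\{p\alpha+q\beta,\ 1-\beta,\ 1-\alpha\}=1-\beta .
\]
A tiny item cannot change the value of a bin of value $\beta$. It raises the total by at most $\max\{q\beta,1-\alpha\}=1-\alpha$ in conditional expectation.

These two bounds add up to $2-\alpha-\beta=\rho$, and every increase lies in $[0,1]$. By Azuma's inequality, the algorithm covers more than $(\rho+\mu)n/2$ bins with probability at most $\exp(-\mu^2n/8)$. Its guarantee requires that some advice string does so with probability $1-o(1)$. Hence $2^{s(n)}\exp(-\mu^2n/8)\ge1-o(1)$.
\end{proof}

\section{Concluding remarks}

With sub-linear advice, online bin covering has a single transition. The best ratio is $1/2$ when the advice falls short of $\log\log n$ by an unbounded amount. It is $(3-\sqrt2)/2$, asymptotically, as soon as the advice exceeds $\log\log n$ by an unbounded amount.

The additive constant in Theorem~\ref{thm:main} is very large, and we have not tried to reduce it. How does the best constant grow as $c$ approaches $\rho$? The number of bits per item needed for a given ratio above $\rho$ is also not determined here.

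\begin{thebibliography}{99}

\bibitem{ADKRR} S.~Angelopoulos, C.~D\"urr, S.~Kamali, M.~P. Renault, and A.~Ros\'en. Online bin packing with advice of small size. \emph{Theory of Computing Systems}, 62(8):2006--2034, 2018.

\bibitem{AJKL} S.~F. Assmann, D.~S. Johnson, D.~J. Kleitman, and J.~Y.-T. Leung. On a dual version of the one-dimensional bin packing problem. \emph{Journal of Algorithms}, 5(4):502--525, 1984.

\bibitem{BK} M.~Berg and S.~Kamali. Online bin covering with frequency predictions. In \emph{SWAT}, 2024. arXiv:2401.14881.

\bibitem{BKKKM} H.-J. B\"ockenhauer, D.~Komm, R.~Kr\'alovi\v{c}, R.~Kr\'alovi\v{c}, and T.~M\"omke. Online algorithms with advice: The tape model. \emph{Information and Computation}, 254:59--83, 2017.

\bibitem{BFKL} J.~Boyar, L.~M. Favrholdt, S.~Kamali, and K.~S. Larsen. Online bin covering with advice. arXiv:1905.00066, 2019.

\bibitem{BKLL} J.~Boyar, S.~Kamali, K.~S. Larsen, and A.~L\'opez-Ortiz. Online bin packing with advice. \emph{Algorithmica}, 74(1):507--527, 2016.

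\bibitem{BNV} A.~Brodnik, B.~J. Nilsson, and G.~Vujovi\'c. Online bin covering with exact parameter advice. arXiv:2309.13647, 2023.

\bibitem{CJK} J.~Csirik, D.~S. Johnson, and C.~Kenyon. Better approximation algorithms for bin covering. In \emph{SODA}, 2001.

\bibitem{CT} J.~Csirik and V.~Totik. Online algorithms for a dual version of bin packing. \emph{Discrete Applied Mathematics}, 21(2):163--167, 1988.

\bibitem{FL} W.~Fernandez de la Vega and G.~S. Lueker. Bin packing can be solved within $1+\eps$ in linear time. \emph{Combinatorica}, 1(4):349--355, 1981.

\bibitem{JS} K.~Jansen and R.~Solis-Oba. An asymptotic fully polynomial time approximation scheme for bin covering. \emph{Theoretical Computer Science}, 306(1--3):543--551, 2003.

\bibitem{M} J.~W. Mikkelsen. Randomization can be as helpful as a glimpse of the future in online computation. In \emph{ICALP}, pages 39:1--39:14, 2016.

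\end{thebibliography}

\end{document}
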